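\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Closed Range and the $\db$-Neumann Spectrum]{Closed Range for $\db$ and
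the $\db$-Neumann Spectrum on Convex and $\bbC$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $\db$ operator has closed range in $L^2$ on a convex or
$\bbC$-convex domain in $\bbC^n$, with no boundedness or smoothness assumption.
The range is closed in degree $q$ exactly when the complex $q$-dimensional
balls in the domain have bounded radii. This comes from two-sided bounds for
the whole counting function of the $\db$-Neumann Laplacian, with constants that
depend only on $n$. The same bounds locate the bottom of the essential
spectrum. In degree $n-1$ on bounded convex $C^1$ domains, we compute it exactly.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The $L^2$ theory of the Cauchy--Riemann equations rests on a theorem of
H\"ormander \cite{Ho}. Without weights, and with the forms $d\bar z_J$ taken to
be orthonormal, it reads as follows.

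\begin{theorem}[\cite{Ho}]\label{T1.1}
Let $\Omega\subset\bbC^n$ be bounded and pseudoconvex, and let $1\le q\le n$.
Every $\db$-closed $\alpha\in L^2_{0,q}(\Omega)$ equals $\db v$ for some $v$ with
\begin{equation}\label{1.1}
q\|v\|^2\le e\,(\diam\Omega)^2\|\alpha\|^2 .
\end{equation}
\end{theorem}

In particular, $\db$ has closed range. On an unbounded domain this may or may
not be true, and one would like to know which length should replace the
diameter. We answer this question for convex domains and, more generally, for
$\bbC$-convex domains, that is, domains whose nonempty intersections with
complex lines are connected and simply connected.

A \emph{complex $q$-ball} is an open Euclidean ball in a complex affine
subspace of dimension $q$. For $S\subset\bbC^n$, let $r_q(S)$ be the supremum of
the radii of the complex $q$-balls in $S$, or $0$ if there are none. Let
$\Box_q$ be the $\db$-Neumann Laplacian, the selfadjoint operator on
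$L^2_{0,q}(\Omega)$ given by the form
\[
Q(u)=\|\db u\|^2+\|\db^*u\|^2,\qquad u\in\Dom\db\cap\Dom\db^* .
\]
Here $\db$ has its maximal domain, and always $1\le q\le n$. Unless we say
otherwise, $c$, $C$, and the constants implied by $\asymp$ are positive and
depend only on $n$. Here are two of our results.

\begin{theorem}\label{T1.2}
For a convex or $\bbC$-convex domain $\Omega\subset\bbC^n$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $\db\colon L^2_{0,q-1}(\Omega)\to L^2_{0,q}(\Omega)$ has closed range;
\item[(ii)] $0\notin\sigma(\Box_q)$;
\item[(iii)] $r_q(\Omega)<\infty$.
\end{enumerate}
Moreover,
\begin{equation}\label{1.2}
\inf\sigma(\Box_q)\asymp r_q(\Omega)^{-2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T1.3}
Let $\Omega\subset\bbC^n$ be bounded and convex.
\begin{enumerate}
\item[(a)] $\inf\sigma_\ess(\Box_q)\asymp r_q(\partial\Omega)^{-2}$.
\item[(b)] Let $n\ge2$ and let $\partial\Omega$ be $C^1$. For
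$p\in\partial\Omega$, let $F_p$ be the intersection of $\overline\Omega$ with the
complex tangent hyperplane at $p$. Let $\mu(F_p)$ be the lowest Dirichlet
eigenvalue of $-\Delta$ on the interior of $F_p$ in that hyperplane, or $\infty$
if this interior is empty. Then
\begin{equation}\label{1.3}
\inf\sigma_\ess(\Box_{n-1})=\tfrac14\inf_{p\in\partial\Omega}\mu(F_p).
\end{equation}
\end{enumerate}
\end{theorem}

The closed range problem on unbounded domains has been studied by
Herbig--McNeal \cite{HM} and Harrington--Raich \cite{HR1,HR2}. These papers give
sufficient conditions in terms of weight functions and show that arbitrarily
large $n$-dimensional balls are an obstruction. For $n=1$,
Gallagher--Lebl--Ramachandran \cite{GLR} found a necessary and sufficient
condition. For $n\ge2$ and $q<n$, we know of no earlier characterization on
either of the classes in Theorem~\ref{T1.2}.

Theorem~\ref{T1.3}(a) is a quantitative form of the theorem of Fu--Straube
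\cite{FS}, which says that $\Box_q^{-1}$ is compact on a bounded convex domain if
and only if $r_q(\partial\Omega)=0$. \v{C}u\v{c}kovi\'c--\c{S}ahuto\u{g}lu
\cite{CS} proved lower bounds for the essential norm of $\Box_q^{-1}$ on convex
domains. Part (a) bounds that norm from both sides, and (b) computes it, in
particular for $q=1$ on every bounded convex $C^1$ domain in $\bbC^2$.

Behind Theorems~\ref{T1.2} and \ref{T1.3}(a) is a single estimate, valid at all
energies and for a larger class of sets.

\begin{definition}
A \emph{support} of an open set $\Omega\subset\bbC^n$ is a pair $(\ell,D)$, where
$\ell\ne0$ is a complex linear functional and $D\subsetneq\bbC$ is a simply
connected domain containing $\ell(\Omega)$. We call $\Omega$ \emph{admissible} if
for each $p\in\partial\Omega$ there is a support with $\ell(p)\notin D$.
\end{definition}

Convex domains are admissible, with half-planes for $D$. So are $\bbC$-convex
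domains: each point outside such a domain lies on a complex hyperplane that
misses it, and its image under a nonzero linear functional is simply connected
\cite[Section~2.3]{APS}. Products of simply connected planar domains are
admissible, and so is the intersection of two admissible sets. The functions
$(\ell-\ell(p))^{-1}$ show that admissible sets are pseudoconvex.

For $z\in\Omega$, let $\delta_j(z)\in(0,\infty]$ be the supremum of the radii of
the complex $j$-balls in $\Omega$ with center $z$. Thus
$\delta_1\ge\dots\ge\delta_n=\dist(\,\cdot\,,\partial\Omega)$. Let
$\calN_q(\lambda)\in[0,\infty]$ be the rank of the spectral projection of
$\Box_q$ for $[0,\lambda]$, and put
\begin{equation}\label{1.4}
\Phi_q(\lambda)=\int_{\{z\in\Omega\,:\,\lambda\delta_q(z)^2\ge1\}}\
\prod_{j=1}^n\bigl(\lambda+\delta_j(z)^{-2}\bigr)\,dV(z).
\end{equation}

\begin{theorem}\label{T1.4}
There is a constant $C$, depending only on $n$, so that for every admissible
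$\Omega\subset\bbC^n$, every $q$, and every $\lambda>0$,
\begin{equation}\label{1.5}
C^{-1}\Phi_q(\lambda/C)\le\calN_q(\lambda)\le C\,\Phi_q(C\lambda).
\end{equation}
\end{theorem}

\begin{remarks}
1. Theorem~\ref{T1.2} holds for all admissible sets as well.

2. The closed range problem for arbitrary pseudoconvex domains is not settled
here, and condition (iii) is not the answer to it; see Example~\ref{E7.4}.
\end{remarks}

M\'etivier \cite{Me} found the asymptotics of $\calN_q$ on smooth strongly
pseudoconvex domains. Fu computed the spectrum of polydiscs \cite{Fu1}, and showed
that a smooth bounded pseudoconvex domain in $\bbC^2$ has finite type exactly
when $\calN_1$ grows at most polynomially \cite{Fu2}. Theorem~\ref{T1.4} gives no
asymptotic constants, but it needs no regularity or type condition and is
uniform in the domain. In spirit it is a box count of Fefferman--Phong type
\cite{Fe}.

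The difficulty in the upper bound is that $Q$ does not obey a Hardy inequality
with potential $\delta_q^{-2}$. On the ball, for $q<n$, the integral
$\int\delta_q^{-2}\abs u^2$ diverges for every smooth $u$ with nonzero boundary
values. What does hold is a dual inequality, and only for closed forms: the
equation $\db v=\alpha$ can be solved with
$\|v\|^2\le C\int\delta_q^2\abs\alpha^2$. At energy $\lambda$, this is of little
use if $\delta_q$ is much larger than $\lambda^{-1/2}$ somewhere. So we first
localize to balls of radius $\lambda^{-1/2}$. The pieces are again admissible,
and on them the dual inequality forces a fixed fraction of each low energy
closed form into a region where interior estimates apply.

The dual inequality is of Donnelly--Fefferman type \cite{DF}, and we prove it by
the method of Berndtsson--Charpentier \cite{BC} and McNeal \cite{Mc}. Zimmer
\cite{Zi} used weights of this kind to characterize compactness on bounded
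domains of bounded intrinsic geometry, which include bounded $\bbC$-convex
domains. Our weight comes from enclosing $\Omega$ in products of planar domains,
a device used by Nikolov--Pflug--Zwonek \cite{NPZ} to estimate the Bergman kernel.

Section~\ref{s2} contains the analytic estimates and Section~\ref{s3} the
geometry. Theorem~\ref{T1.4} is proven in Section~\ref{s4}, Theorem~\ref{T1.2} in
Section~\ref{s5}, and Theorem~\ref{T1.3} in Section~\ref{s6}. Section~\ref{s7}
treats Schatten classes and some examples.

\section{Localization and Weighted Estimates}\label{s2}

We use the following standard facts; see \cite[Chapter~2]{St}. The space
$\ker\db$ reduces $\Box_q$, and $\db$ intertwines the spectral projections of
$\Box_q$ and $\Box_{q+1}$. For a real function $\varphi$ and a $(0,q)$-form $u$, write
\[
H_\varphi(u)=\sum_K\sum_{j,k}\varphi_{z_j\bar z_k}u_{jK}\overline{u_{kK}},
\qquad
\partial\varphi\ip u=\sum_K\sum_j\varphi_{z_j}u_{jK}\,d\bar z_K,
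\]
where $K$ runs over the increasing multi-indices of length $q-1$. Put
$\abs{\overline\nabla u}^2=\sum_{J,j}\abs{\partial u_J/\partial\bar z_j}^2$. The
adjoint of $\db$ in $L^2(e^{-\varphi})$ is
$\db^*_\varphi u=\db^*u+\partial\varphi\ip u$. If $U$ is smooth, bounded, and
pseudoconvex, and $\varphi\in C^2(\overline U)$, the Morrey--Kohn--H\"ormander
inequality says that
\begin{equation}\label{2.1}
\int_U\bigl(\abs{\overline\nabla u}^2+H_\varphi(u)\bigr)e^{-\varphi}
\le\int_U\abs{\db^*_\varphi u}^2e^{-\varphi},
\qquad u\in\ker\db\cap\Dom\db^*.
\end{equation}
Every pseudoconvex open set is an increasing union of relatively compact $U$'s
of this kind. When several open sets are in play, a superscript shows which is
meant.

We begin with localization. We use balls of a fixed size and a single
commutator, as in Last--Simon \cite[Proposition~2.1]{LS}. Fix unit balls $B_k$
with bounded overlap and real functions $\chi_k\in C_0^\infty(B_k)$, translates
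of one function, so that $\sum\chi_k^2=1$. Put
\[
A=2+2\sup\sum_k\abs{\db\chi_k}^2.
\]
This constant depends only on $n$.

\begin{proposition}\label{P2.1}
For every open $\Omega\subset\bbC^n$,
\begin{equation}\label{2.2}
\calN^\Omega_q(1)\le\sum_k\calN_q^{\Omega\cap B_k}(A).
\end{equation}
\end{proposition}

\begin{proof}
Multiplication by $\chi_k$, followed by extension by zero, maps $\Dom\db$ on
$\Omega\cap B_k$ into $\Dom\db$ on $\Omega$. Hence $u\mapsto\chi_ku$ maps the form
domain on $\Omega$ into the form domain on $\Omega\cap B_k$. By the Leibniz rule and
the identity
$\abs{\db\chi\wedge u}^2+\abs{\partial\chi\ip u}^2=\abs{\db\chi}^2\abs u^2$,
\begin{equation}\label{2.3}
\sum_kQ^{\Omega\cap B_k}(\chi_ku)\le2Q^\Omega(u)+(A-2)\|u\|^2 .
\end{equation}
If \eqref{2.2} failed, there would be a $u\ne0$ with $Q^\Omega(u)\le\|u\|^2$ and with
each $\chi_ku$ orthogonal to the spectral subspace of $\Box_q^{\Omega\cap B_k}$
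for $[0,A]$. The left side of \eqref{2.3} would then be strictly larger than
$A\|u\|^2$, and the right side at most $A\|u\|^2$.
\end{proof}

\begin{definition}
Let $\tau$ and $\kappa$ be positive continuous functions on $\Omega$. We say that
$\tau$ is a \emph{$\kappa$-barrier} in degree $q$ if, for every $(0,q)$-form $u$
with constant coefficients,
\begin{equation}\label{2.4}
-H_\tau(u)\ge\kappa\tau\abs u^2
\end{equation}
in the sense of distributions.
\end{definition}

If $\tau=e^{-\psi}$ is smooth, \eqref{2.4} is the same as
\begin{equation}\label{2.5}
H_\psi(u)-\abs{\partial\psi\ip u}^2\ge\kappa\abs u^2 .
\end{equation}
For \eqref{1.3}, it matters that the constant in the next estimate is $1$.

\begin{proposition}\label{P2.2}
Suppose that $\Omega$ is pseudoconvex and has a $\kappa$-barrier in degree $q$. If
$\alpha\in L^2_{0,q}(\Omega)$ is closed and $\int\kappa^{-1}\abs\alpha^2<\infty$,
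then $\alpha=\db v$ for some $v$ with
\begin{equation}\label{2.6}
\|v\|^2\le\int_\Omega\kappa^{-1}\abs\alpha^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $U\Subset\Omega$ be smooth and pseudoconvex. On $\overline U$, the
mollifications of $\tau$ obey \eqref{2.4} with $(1-o(1))\kappa$ in place of
$\kappa$. Since we can take weak limits of solutions, it is enough to work on
$U$ with $\tau=e^{-\psi}$ smooth on $\overline U$.

Let $u\in\ker\db\cap\Dom\db^*$. By \eqref{2.1} with $\varphi=2\psi$,
\[
2\int H_\psi(u)\tau^2\le\int\abs{\db^*_\psi u+\partial\psi\ip u}^2\tau^2
\le2\int\bigl(\abs{\db^*_\psi u}^2+\abs{\partial\psi\ip u}^2\bigr)\tau^2 .
\]
So $\int\kappa\abs u^2\tau^2\le\|\tau\db^*_\psi u\|^2$ by \eqref{2.5}, and therefore
\begin{equation}\label{2.7}
\Bigl|\int\langle u,\alpha\rangle\tau\Bigr|^2
\le\|\tau\db^*_\psi u\|^2\int\kappa^{-1}\abs\alpha^2 .
\end{equation}
Neither side changes if we add to $u$ a form orthogonal to $\ker\db$ in
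$L^2(\tau)$. Thus \eqref{2.7} holds for all $u\in\Dom\db^*$. The Riesz theorem now
gives a $v$ that obeys \eqref{2.6} and has
$\int\langle u,\alpha\rangle\tau=\int\langle\db^*_\psi u,v\rangle\tau$ for all such
$u$. This says that $\db v=\alpha$.
\end{proof}

\begin{lemma}\label{L2.3}
Let $\tau$ be positive and continuous. Suppose that each point has a neighborhood
on which $\tau$ is the infimum of a family of smooth $\kappa$-barriers. Then
$\tau$ is a $\kappa$-barrier.
\end{lemma}

\begin{proof}
The claim is local, and by Lindel\"of's theorem we may take the family to be
countable. By monotone convergence, we may then take it to be finite, say
$\tau_1,\dots,\tau_m$. The function
$f_\varepsilon=-\varepsilon\log\sum_ie^{-\tau_i/\varepsilon}$ is concave in
$(\tau_1,\dots,\tau_m)$, and its partial derivatives $\pi_i$ are positive with sum
$1$. Hence
\[
-H_{f_\varepsilon}(u)\ge-\sum_i\pi_iH_{\tau_i}(u)\ge\kappa\abs u^2\min_i\tau_i .
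\]
Let $\varepsilon\downarrow0$.
\end{proof}

Finally, we need the gradient term of \eqref{2.1} on nonsmooth sets. The
regularization is the usual one (compare \cite[Chapter~2]{St}).

\begin{lemma}\label{L2.4}
If $\Omega$ is bounded and pseudoconvex and $\alpha\in\ker\db\cap\Dom\db^*$, then
$\|\overline\nabla\alpha\|\le\|\db^*\alpha\|$.
\end{lemma}

\begin{proof}
Put $g=\db^*\alpha$. Exhaust $\Omega$ by smooth pseudoconvex sets $U_\nu$, and let
$\Pi_\nu$ be the projection onto $\ker\db$ in $L^2_{0,q-1}(U_\nu)$. By
Theorem~\ref{T1.1}, there are closed forms $\alpha_\nu\in\Dom\db^*$ on $U_\nu$, of
uniformly bounded norm, with $\db^*\alpha_\nu=(1-\Pi_\nu)g$. By \eqref{2.1},
$\|\overline\nabla\alpha_\nu\|\le\|g\|$. Extend all forms by zero, and let
$\alpha'$ be a weak limit point of the $\alpha_\nu$. It is closed and has
$\|\overline\nabla\alpha'\|\le\|g\|$.

For $v\in\Dom\db$ on $\Omega$, we have
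$\langle\alpha_\nu,\db v\rangle_{U_\nu}=\langle g,v-\Pi_\nu v\rangle_{U_\nu}$. Every
weak limit point of $\Pi_\nu v$ is closed, and so is orthogonal to $g$. Thus
$\langle\alpha',\db v\rangle=\langle g,v\rangle=\langle\alpha,\db v\rangle$. Since
$\alpha'-\alpha$ is exact by Theorem~\ref{T1.1}, it vanishes.
\end{proof}

\section{The Geometry of Admissible Sets}\label{s3}

In this section, $\Omega$ is admissible. For a support $s=(\ell,D)$, put
$d_s(z)=\dist(\ell(z),\partial D)$. For $z\in\Omega$, define
\begin{equation}\label{3.1}
\abs v_z=\sup_s\frac{\abs{\ell(v)}}{d_s(z)},\qquad
P_z(t)=\{w:\abs{w-z}_z<t\},
\end{equation}
with $\abs v_z=0$ if there are no supports.

\begin{lemma}\label{L3.1}
The disc $\{z+\zeta v:\abs\zeta<r\}$ lies in $\Omega$ if and only if
$r\abs v_z\le1$. If $w\in P_z(t)$ with $t<1$, then
\begin{equation}\label{3.2}
(1-t)\abs v_w\le\abs v_z\le(1+t)\abs v_w .
\end{equation}
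\end{lemma}

\begin{proof}
If the disc lies in $\Omega$, then $r\abs{\ell(v)}\le d_s(z)$ for every $s$. If not,
it contains a boundary point, and a support for that point has
$r\abs{\ell(v)}>d_s(z)$. For \eqref{3.2}, note that
$\abs{d_s(w)-d_s(z)}\le\abs{\ell(w-z)}\le t\,d_s(z)$.
\end{proof}

So $\abs\cdot_z$ is a finite complex seminorm and $P_z(1)\subset\Omega$. The
seminorm of an intersection is the maximum of the two seminorms. Also
\begin{equation}\label{3.3}
\delta_j(z)^{-1}=\min_{\dim V=j}\ \max_{v\in V,\ \abs v=1}\abs v_z,
\end{equation}
where $V$ runs over complex subspaces. By \eqref{3.2}, $\delta_j^{-1}$ is
continuous, and $\delta_j$ lies between $(1-t)\delta_j(z)$ and $(1+t)\delta_j(z)$ on
$P_z(t)$.

If $\Omega$ is bounded, $\abs\cdot_z$ is a norm. John's theorem then gives a
Hermitian form $g_z$ with $g_z(v)\le\abs v_z^2\le n\,g_z(v)$. By \eqref{3.3} and
the min-max principle, the $j$th smallest eigenvalue of $g_z$ is comparable to
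$\delta_j(z)^{-2}$. In particular, the volume of $P_z(1)$ obeys
\begin{equation}\label{3.4}
\abs{P_z(1)}\asymp\prod_j\delta_j(z)^2 .
\end{equation}
For any admissible $\Omega$, we will also use the \emph{truncated norms}
$\max(\abs v_z,\abs v)$, whose balls we call $\widetilde P_z(t)$. They too obey
\eqref{3.2}--\eqref{3.4}, with $\min(\delta_j,1)$ in place of $\delta_j$.

\begin{lemma}\label{L3.2}
Let $\Omega$ be bounded and $G\subset\Omega$. There are at most countably many
$z_i\in G$ so that the sets $P_{z_i}(\frac1{100})$ are disjoint, the sets
$P_{z_i}(\frac1{10})$ cover $G$, and no point lies in more than $C$ of the sets
$P_{z_i}(\frac12)$. The same holds for $\widetilde P$, whether or not $\Omega$ is
bounded.
\end{lemma}

\begin{proof}
Take a maximal family with the first property. If $z\in G$, then
$P_z(\frac1{100})$ meets some $P_{z_i}(\frac1{100})$, and \eqref{3.2} gives
$z\in P_{z_i}(\frac1{10})$. If $w\in P_{z_i}(\frac12)$, then by \eqref{3.2},
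$P_{z_i}(\frac1{100})$ lies in $P_w(2)$ and has volume at least $c\abs{P_w(2)}$.
This bounds the overlap.
\end{proof}

The next result supplies what each half of Theorem~\ref{T1.4} needs. For
$\bbC$-convex domains, part (a) is the lower bound for the Bergman kernel in
\cite{NPZ}.

\begin{proposition}\label{P3.3}
Let $\Omega$ be bounded and admissible.
\begin{enumerate}
\item[(a)] For each $z\in\Omega$, there is a holomorphic $f$ on $\Omega$ with
$\|f\|\le1$ and $\abs{f(z)}^2\ge c\,\abs{P_z(1)}^{-1}$.
\item[(b)] Every closed $\alpha\in L^2_{0,q}(\Omega)$ equals $\db v$ for some $v$ with
\begin{equation}\label{3.5}
\|v\|^2\le C_0\int_\Omega\delta_q^2\abs\alpha^2,
\end{equation}
where $C_0\ge1$ depends only on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a support $s=(\ell,D)$, let $\phi$ be a Riemann map of $D$ onto the unit
disc, and let
\[
\rho_s=\frac{1-\abs{\phi\circ\ell}^2}{\abs{\phi'\circ\ell}}
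\]
be the conformal radius. It does not depend on the choice of $\phi$. Put
$\psi_s=-\log\rho_s$ and $a_s=\ell/\rho_s$, so that $a_s$ is a linear functional
depending on $z$. We have
\begin{equation}\label{3.6}
d_s\le\rho_s\le4d_s,\qquad
\sum_{j,k}(\psi_s)_{z_j\bar z_k}v_j\bar v_k=\abs{a_s(v)}^2,\qquad
\abs{\partial\psi_s(v)}\le2\abs{a_s(v)} .
\end{equation}
The first statement is Schwarz's lemma together with Koebe's theorem, and the
second is a direct computation. For the third, choose $\phi$ to vanish at
$\ell(z)$. Then $\partial\psi_s(v)=\ell(v)\phi''/(2\phi')$ at $z$, and we apply
Bieberbach's inequality $\abs{h''(0)}\le4\abs{h'(0)}$ to $h=\phi^{-1}$.

A \emph{frame} is an $n$-tuple $\mathbf s=(s_1,\dots,s_n)$ of supports whose
functionals are linearly independent. Frames exist because $\abs\cdot_z$ is a
norm. Put
\[
\omega_{\mathbf s}=\abs{\det(a_{s_1},\dots,a_{s_n})}^{-1}
=\frac{\rho_{s_1}\cdots\rho_{s_n}}{\abs{\det(\ell_1,\dots,\ell_n)}},
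\qquad\omega=\inf_{\mathbf s}\omega_{\mathbf s}.
\]
By \eqref{3.6}, $\abs{a_s(v)}\le\abs v_z$. So $\omega>0$, and the functions
$\log\omega_{\mathbf s}$ are locally Lipschitz, uniformly in $\mathbf s$. In
particular, $\omega$ is continuous.

Call $\mathbf s$ \emph{good} at $z$ if $\omega_{\mathbf s}(z)\le3\omega(z)$. In that
case, Cramer's rule shows that at $z$ every $a_s$ is a combination of the
$a_{s_j}$ with coefficients of modulus at most $3$. By \eqref{3.1} and \eqref{3.6},
\begin{equation}\label{3.7}
\max_j\abs{a_{s_j}(v)}\le\abs v_z\le12n\max_j\abs{a_{s_j}(v)} .
\end{equation}

(a) Let $\mathbf s$ be good at $z$, and choose Riemann maps with
$\phi_j(\ell_j(z))=0$. The map $(\phi_j\circ\ell_j)_{j=1}^n$ sends $\Omega$
injectively into the unit polydisc, so its Jacobian determinant $J$ has
$\|J\|^2\le\pi^n$. By \eqref{3.7},
$\abs{J(z)}^2=\omega_{\mathbf s}(z)^{-2}\asymp\abs{P_z(1)}^{-1}$. Take
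$f=\pi^{-n/2}J$.

(b) Let $\gamma=1/(8n)$ and write $\omega_{\mathbf s}^\gamma=e^{-\psi}$. Up to a
constant, $\psi=\gamma\sum_j\psi_{s_j}$, so \eqref{3.6} gives
\[
\sum_{j,k}\psi_{z_j\bar z_k}v_j\bar v_k-\abs{\partial\psi(v)}^2
\ge(\gamma-4n\gamma^2)\sum_j\abs{a_{s_j}(v)}^2
=\frac\gamma2\sum_j\abs{a_{s_j}(v)}^2 .
\]
Where $\mathbf s$ is good, the right side is at least $c\,g_z(v)$, by \eqref{3.7}.
Apply this to the vectors $v=(u_{jK})_j$ and sum over $K$. Diagonalizing $g_z$
shows that the sum of the $g_z(v)$ is at least $\abs u^2$ times the sum of the
$q$ smallest eigenvalues of $g_z$. So wherever $\mathbf s$ is good, \eqref{2.5}
holds with $\kappa=c\,\delta_q^{-2}$.

Fix $z_0$ and consider the frames with $\omega_{\mathbf s}(z_0)\le2\omega(z_0)$. By
the uniform Lipschitz bound, $z_0$ has a neighborhood on which all of these
frames are good and their infimum is $\omega$. By Lemma~\ref{L2.3}, $\omega^\gamma$
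is a $c\,\delta_q^{-2}$-barrier, and Proposition~\ref{P2.2} gives \eqref{3.5}.
\end{proof}

\section{The Counting Function}\label{s4}

We now prove Theorem~\ref{T1.4}. Neither $\calN_q(\lambda)$ nor $\Phi_q(\lambda)$
changes if $(\Omega,\lambda)$ is replaced by $(t\Omega,\lambda/t^2)$, so each
inequality needs to be proven at only one energy. We start with the pieces that
appear in Proposition~\ref{P2.1}. Define $\eta>0$ by $\eta^2=(2AC_0)^{-1}$.

\begin{proposition}\label{P4.1}
Let $U$ be admissible and contained in a unit ball. Then, with $\delta_j=\delta_j^U$,
\begin{equation}\label{4.1}
\calN_q^U(A)\le C\int_{\{z\in U\,:\,\delta_q\ge\eta/2\}}\prod_j\delta_j^{-2}\,dV .
\end{equation}
\end{proposition}

\begin{proof}
Let $S_q$ be the space of closed forms in the spectral subspace of $\Box_q$ for
$[0,A]$, and let $S_{n+1}=\{0\}$. The operator $\db$ maps that spectral subspace
into $S_{q+1}$, with kernel $S_q$. Since $\delta_{q+1}\le\delta_q$, it is enough to
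bound $\dim S_q$ by the right side of \eqref{4.1} for each $q$.

Let $\alpha\in S_q$, and write $\alpha=\db v$ as in \eqref{3.5}. Then
$\|\alpha\|^2=\langle v,\db^*\alpha\rangle\le A^{1/2}\|v\|\|\alpha\|$. Put
$G=\{\delta_q\ge\eta\}$. Since $\delta_q\le1$,
\[
\|\alpha\|^2\le AC_0\int_U\delta_q^2\abs\alpha^2
\le\tfrac12\|\alpha\|^2+AC_0\int_G\abs\alpha^2 .
\]
Together with Lemma~\ref{L2.4}, this gives
\begin{equation}\label{4.2}
\|\alpha\|^2+\|\overline\nabla\alpha\|^2\le C\int_G\abs\alpha^2,\qquad\alpha\in S_q .
\end{equation}

We claim that for each $\varepsilon>0$ and $z\in U$, there are at most
$M=M(n,\varepsilon)$ linear conditions on a function $f$ which imply that
\begin{equation}\label{4.3}
\int_{P_z(1/10)}\abs f^2\le\varepsilon\int_{P_z(1/2)}\bigl(\abs f^2+\abs{\db f}^2\bigr).
\end{equation}
To see this, substitute $w=z+Ty$, where $T$ is complex linear and
$g_z(Ty)=\abs y^2$. Since $\delta_1\le1$, we have $\|T\|\le C$, and so
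$\abs{\db_yf}\le C\abs{\db_wf}$. The set $P_z(1)$ becomes a balanced convex set $K$
that lies between the balls of radii $n^{-1/2}$ and $1$. A cutoff and the identity
$\|\nabla h\|^2=4\|\db h\|^2$, valid for compactly supported $h$, give
\[
\int_{K/4}\abs{\nabla_yf}^2\le C\int_{K/2}\bigl(\abs f^2+\abs{\db_yf}^2\bigr).
\]
Take a grid of small cubes, and require $f$ to have mean zero on each cube that
meets $K/10$. Poincar\'e's inequality then yields \eqref{4.3}.

Let $z_i$ be the points given by Lemma~\ref{L3.2} for $G$. Suppose that all
coefficients of some $\alpha\in S_q$ obey these conditions at every $z_i$. Summing
\eqref{4.3} gives
$\int_G\abs\alpha^2\le C\varepsilon(\|\alpha\|^2+\|\overline\nabla\alpha\|^2)$. If
$\varepsilon$ is small, depending only on $n$, then \eqref{4.2} forces $\alpha=0$.
Hence $\dim S_q\le C\,\#\{z_i\}$. Finally, the disjoint sets $P_{z_i}(\frac1{100})$
lie in $\{\delta_q\ge\eta/2\}$, and by \eqref{3.4} each contributes at least $c$ to
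the integral in \eqref{4.1}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T1.4}]
Let $B$ be one of the balls $B_k$, with center $b$, and let $U=\Omega\cap B$. Suppose
that $\delta_q^U(z)\ge\eta/2$. Then $B$ contains a complex disc of radius $\eta/2$
centered at $z$. Averaging $\abs{w-b}^2$ over its boundary gives
$\abs{z-b}^2\le1-\eta^2/4$, so
\[
\abs v\le\abs v_z^B\le8\eta^{-2}\abs v .
\]
Since $\abs v_z^U=\max(\abs v_z^\Omega,\abs v_z^B)$, we see from \eqref{3.3} that
$\delta_j^U(z)^{-2}\asymp1+\delta_j^\Omega(z)^{-2}$. Also $\delta_q^\Omega(z)\ge\eta/2$.
The $B_k$ have bounded overlap, so Propositions~\ref{P2.1} and \ref{P4.1} give
\[
\calN_q^\Omega(1)\le C\int_{\{\delta^\Omega_q\ge\eta/2\}}
\prod_j\bigl(1+(\delta^\Omega_j)^{-2}\bigr)\,dV\le C\,\Phi_q(4\eta^{-2}).\qedhere
\]
\end{proof}

For the lower bound, forms supported in $P_z(1)$ are poor trial functions, since
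their energy is at least of order $\delta_n(z)^{-2}$. However, only their $\db$ has
to be large. By pairing them with exact forms, we can show that they still have a
fixed amount of spectral weight at energies of order $\delta_q(z)^{-2}$.

\begin{proposition}\label{P4.2}
Let $\Omega$ be admissible and $\delta_q(z)\ge1$. There are an exact form
$\alpha\in\db(\Dom\db)$ of degree $(0,q)$ and a smooth $(0,q)$-form $\beta$, with
compact support in $\widetilde P_z(\frac1{100})$, so that
\begin{equation}\label{4.4}
\|\alpha\|\le C,\qquad\|\beta\|=1,\qquad\|\db^*\beta\|\le C,\qquad
\abs{\langle\alpha,\beta\rangle}\ge c .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{3.3}, after a translation and a unitary change of coordinates, we may
suppose that $z=0$ and that $\abs{e_j}_0\le1$ for $j\le q$. Let $B$ be the unit ball
about $0$. The norm of $\Omega\cap B$ at $0$ is the truncated norm of $\Omega$. So
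Proposition~\ref{P3.3}(a) gives a holomorphic $f$ on $\Omega\cap B$ with $\|f\|\le1$
and $\abs{f(0)}^2\ge c\abs{\widetilde P_0(1)}^{-1}$. Fix $\chi\in C_0^\infty(B)$ with
$\chi=1$ on $\frac12B$, and put
\[
\alpha=\db\bigl(\chi f\,\bar w_1\,d\bar w_2\wedge\dots\wedge d\bar w_q\bigr),
\]
extended by zero to $\Omega$. Then $\|\alpha\|\le C$, and
$\alpha=f\,d\bar w_1\wedge\dots\wedge d\bar w_q$ on $\Omega\cap\frac12B$.

Let $g$ be the John form of the truncated norm at $0$. Fix a nonnegative
$\theta\in C_0^\infty(-1,1)$ with $\theta(0)>0$. Let $b$ be the positive multiple of
$\theta(10^4n\,g(w))$ with $\|b\|=1$, and put
$\beta=b\,d\bar w_1\wedge\dots\wedge d\bar w_q$. Since $g(e_j)\le1$ for $j\le q$,
\[
\|\db^*\beta\|^2=\sum_{j\le q}\|\partial b/\partial w_j\|^2\le C .
\]
The function $b$ is invariant under $w\mapsto e^{it}w$, and
$\int b\asymp\abs{\widetilde P_0(1)}^{1/2}$. By the mean value property,
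$\abs{\langle\alpha,\beta\rangle}=\abs{f(0)}\int b\ge c$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T1.4}]
Let $E$ be the spectral projection of $\Box_q$ for $[0,\Lambda]$, and let
$\alpha,\beta$ be as in \eqref{4.4}. The form $(1-E)\alpha$ is closed and has
spectral support in $[\Lambda,\infty)$. It therefore equals $\db v$, where
$v=\db^*\Box_q^{-1}(1-E)\alpha$ and $\|v\|\le\Lambda^{-1/2}\|\alpha\|$. Thus
\[
c\le\abs{\langle\alpha,E\beta\rangle}+\abs{\langle v,\db^*\beta\rangle}
\le C\|E\beta\|+C\Lambda^{-1/2}.
\]
So there is a $\Lambda$, depending only on $n$, for which $\|E\beta\|\ge c$.

Apply Lemma~\ref{L3.2}, with the truncated norms, to $G=\{\delta_q\ge1\}$. The forms
$\beta_i$ attached to the points $z_i$ have disjoint supports, so they are
orthonormal. Hence
\begin{equation}\label{4.5}
\calN_q(\Lambda)=\Tr E\ge\sum_i\|E\beta_i\|^2\ge c\,\#\{z_i\}.
\end{equation}
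The sets $\widetilde P_{z_i}(\frac1{10})$ cover $G$, and by \eqref{3.4} the integral of
$\prod_j(1+\delta_j^{-2})$ over each is at most $C$. So
$\Phi_q(1)\le C\,\#\{z_i\}\le C\calN_q(\Lambda)$.
\end{proof}

\section{Closed Range}\label{s5}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
We use only that $\Omega$ is admissible. We have $r_q(\Omega)=\sup\delta_q$, and
$\delta_q^{-1}$ is continuous. So $\Phi_q(\lambda)=0$ if $\lambda r_q(\Omega)^2<1$, and
$\Phi_q(\lambda)>0$ if $\lambda r_q(\Omega)^2>1$. Thus \eqref{1.5} implies \eqref{1.2},
and with it the equivalence of (ii) and (iii).

If (ii) holds, then every closed $\alpha$ equals $\db\db^*\Box_q^{-1}\alpha$. So the
range of $\db$ is $\ker\db$, which is closed.

Suppose that (i) holds. Then there is a $K$ so that every exact $\alpha$ equals
$\db v$ with $\|v\|\le K\|\alpha\|$. Let $0<R<r_q(\Omega)$. By Proposition~\ref{P4.2}
and scaling, there are an exact $\alpha$ and a $\beta\in\Dom\db^*$ with
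$\|\alpha\|\le C$, $\|\db^*\beta\|\le C/R$, and
\[
c\le\abs{\langle\alpha,\beta\rangle}=\abs{\langle v,\db^*\beta\rangle}\le CK/R .
\]
Hence $r_q(\Omega)\le CK$, which is (iii).
\end{proof}

\begin{remark}
For convex $\Omega$, one can also get (iii)$\Rightarrow$(i) from \eqref{2.1}, using
the quadratic weights attached to the John ellipsoids of bounded convex subdomains.
Such weights are not available for $\bbC$-convex domains, and they do not see the
higher part of the spectrum.
\end{remark}

\section{The Essential Spectrum}\label{s6}

Let $s_q(\Omega)$ be the upper limit of $\delta_q(z)$ as $z$ leaves every compact
subset of $\Omega$.

\begin{theorem}\label{T6.1}
For every admissible $\Omega$,
\begin{equation}\label{6.1}
\inf\sigma_\ess(\Box_q)\asymp s_q(\Omega)^{-2}.
\end{equation}
In particular, $\Box_q$ has compact resolvent if and only if $s_q(\Omega)=0$.
\end{theorem}

\begin{proof}
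The left side of \eqref{6.1} is $\inf\{\lambda:\calN_q(\lambda)=\infty\}$. If
$\lambda s_q^2<1$, the domain of integration in \eqref{1.4} is compact. So
$\Phi_q(\lambda)$, and hence $\calN_q(\lambda/C)$, is finite. If $\lambda s_q^2>1$,
rescale so that $\lambda=1$. Then $\{\delta_q\ge1\}$ is not relatively compact in
$\Omega$, while each $\widetilde P_z(\frac1{10})$ is. So there are infinitely many
$z_i$ in \eqref{4.5}, and $\calN_q(\Lambda)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}(a)]
We check that $s_q(\Omega)=r_q(\partial\Omega)$. A sequence of complex $q$-balls of
radius $r$ in $\Omega$, whose centers approach $\partial\Omega$, has a subsequence
that converges to a ball in $\overline\Omega$ centered at a boundary point. A real
supporting hyperplane at the center contains this ball, so the ball lies in
$\partial\Omega$. Conversely, if $\mathcal B\subset\partial\Omega$ is a complex
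$q$-ball and $z_0\in\Omega$, then $(1-t)\mathcal B+tz_0\subset\Omega$ for $0<t<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}(b)]
Here $q=n-1$, and constants may depend on $\Omega$ and on the choices we make. Put
$\mu_*=\inf_p\mu(F_p)$. Let $\nu_p$ be the inner unit normal at $p$ and let
$w_p(z)=\sum_j(z_j-p_j)\overline{(\nu_p)_j}$. Then $\re w_p>0$ on $\Omega$, and
$F_p=\overline\Omega\cap\{w_p=0\}$. For a given $p$, we use unitary affine
coordinates $(z',w)$ with $w=w_p$. We write $\Delta_p$ for the Laplacian in $z'$, and
$d\bar z'=d\bar z_1\wedge\dots\wedge d\bar z_{n-1}$.

\smallskip
\emph{Upper bound.} Let $b(z')$ be smooth, with $\|b\|=1$ and with compact support in
the interior of $F_p$. Let $f$ be holomorphic on $\{\re w>0\}$, with $L^2$ norm $1$.
Given $\varepsilon\in(0,\frac12)$, choose a smooth $\chi$ with compact support in that
half-plane so that $0\le\chi\le1$ and $\|(1-\chi)f\|\le\varepsilon$. Put
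\[
\alpha_k=b(z')\,kf(kw)\,d\bar z',\qquad\beta_k=\chi(kw)\,\alpha_k .
\]
The $C^1$ boundary is tangent to $\{\re w=0\}$ at every point of $F_p$, so
$\beta_k$ has compact support in $\Omega$ for large $k$. The form $\alpha_k$ is closed
on $\Omega$, and $\|\alpha_k-\beta_k\|\le\varepsilon$.

Let $u_k$ be the projection of $\beta_k$ onto $\ker\db$. Then
$\|u_k-\beta_k\|\le\varepsilon$, so $\|u_k\|\ge1-2\varepsilon$. Also $u_k\to0$ weakly.
Since $\beta_k-u_k\in(\ker\db)^\perp\subset\ker\db^*$,
\[
Q(u_k)=\|\db^*\beta_k\|^2\le\tfrac14\|\nabla b\|^2 .
\]
So $\inf\sigma_\ess(\Box_{n-1})\le\frac14(1-2\varepsilon)^{-2}\|\nabla b\|^2$. Taking
the infimum over $\varepsilon$, $b$, and $p$ gives
$\inf\sigma_\ess(\Box_{n-1})\le\mu_*/4$.

\smallskip
\emph{Local barriers.} For the opposite inequality, fix
$0<\lambda<\lambda'<\mu_*/4$. For each $p_0$, the compact convex set $F_{p_0}$ has a
bounded convex open neighborhood in its hyperplane whose lowest Dirichlet eigenvalue
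exceeds $4\lambda'$. Indeed, take a slight dilation if $F_{p_0}$ has interior, and a
thin neighborhood if not. Let $h(z')>0$ be the ground state of this neighborhood,
viewed as a function of $(z',w)$. Then $-\Delta_{p_0}h>4\lambda'h$ on a compact
neighborhood of $F_{p_0}$ in $\bbC^n$. For $p$ near $p_0$, the same inequality holds
there for $\Delta_p$, and for small $s$ that neighborhood contains
\[
S_p=\{z\in\overline\Omega:\abs{w_p(z)}\le s\}.
\]
Since $\partial\Omega$ is compact, we get a single $s>0$ and, for every $p$, a
function $h_p$ that is smooth near $S_p$ and obeys
\begin{equation}\label{6.2}
h_p\ge c,\qquad\|h_p\|_{C^2}\le C,\qquad-\Delta_ph_p\ge4\lambda'h_p
\qquad\text{on }S_p,
\end{equation}
uniformly in $p$.

Let $x=\re\sqrt w$. On $\Omega$, this function is pluriharmonic and
$\frac12\abs w\le x^2\le\abs w$. Thus $t=x^{-1}\partial x/\partial w$ has
$\abs t\ge(4\abs w)^{-1}$. For $0<a\le\frac12$, put $\tau_p=h_px^a$. Write a
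$(0,n-1)$-form as $u=u'+u''$, where $u'$ is a multiple of $d\bar z'$ and each term of
$u''$ contains $d\bar w$. Then $\abs{\partial x\ip u}=x\abs t\abs{u''}$, so the product
rule gives
\[
-\frac{H_{\tau_p}(u)}{\tau_p}\ge-\frac{H_{h_p}(u)}{h_p}
+a(1-a)\abs t^2\abs{u''}^2-Ca\abs t\abs{u''}\abs u .
\]
Now $H_{h_p}(u')=\frac14(\Delta_ph_p)\abs{u'}^2$. By \eqref{6.2}, the right side above is
at least
\[
\lambda'\abs{u'}^2-C\abs{u'}\abs{u''}+\bigl(\tfrac a4\abs t^2-C\bigr)\abs{u''}^2-Ca\abs u^2,
\]
with $C$ independent of $a$ and $p$. Fix $a$ so that $Ca<(\lambda'-\lambda)/2$. Then
decrease $s$, which makes $\abs t$ large on $S_p\cap\Omega$, until the last expression is
at least $\lambda\abs u^2$. Each $\tau_p$ is then a $\lambda$-barrier on
$\Omega\cap\{\abs{w_p}<s\}$.

\smallskip
\emph{Gluing.} Choose $R$ with $\overline\Omega\subset\{\abs z<R\}$. For any
$\varepsilon>0$, the function $\tau_0=\varepsilon(R^2-\abs z^2)$ is an $R^{-2}$-barrier.
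Take $\varepsilon$ so small that $\tau_p>\tau_0$ wherever $s/4\le\abs{w_p}<s$, and put
\[
\tau(z)=\min\bigl(\tau_0(z),\ \inf\{\tau_p(z):\abs{w_p(z)}<s\}\bigr).
\]
Within distance $s/4$ of a point $z_0\in\Omega$, only the $p$ with
$\abs{w_p(z_0)}<s/2$ affect this minimum, and these $p$ have $\abs{w_p}<s$ there.
Since $\abs{w_p}\ge\dist(\,\cdot\,,\partial\Omega)$, the $\tau_p$ are locally Lipschitz
and locally bounded away from zero, uniformly in $p$. So $\tau$ is positive and
continuous.

If $p$ is a boundary point nearest to $z$, then $w_p(z)=\dist(z,\partial\Omega)$. Hence
$\tau\to0$ at $\partial\Omega$, and $\tau<\tau_0$ outside a compact set. By
Lemma~\ref{L2.3}, $\tau$ is a $\kappa$-barrier for some positive continuous $\kappa$
that equals $\lambda$ outside a compact $K\subset\Omega$.

\smallskip
\emph{Conclusion.} Let $0<\lambda_1<\lambda$, and let $\alpha$ be a closed form in the
spectral subspace of $\Box_{n-1}$ for $[0,\lambda_1]$. As in the proof of
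Proposition~\ref{P4.1}, any solution of $\db v=\alpha$ has
$\|\alpha\|^2\le\lambda_1\|v\|^2$. So Proposition~\ref{P2.2} gives
\[
\|\alpha\|^2\le\frac{\lambda_1}\lambda\|\alpha\|^2+C\int_K\abs\alpha^2 .
\]
By interior ellipticity and Rellich's theorem, restriction to $K$ is a compact
operator on the space of these $\alpha$. That space is therefore finite-dimensional.
Also $\calN_n(\lambda_1)<\infty$, by Theorem~\ref{T6.1}. Hence
$\calN_{n-1}(\lambda_1)<\infty$. Since $\lambda_1$ can be any positive number below
$\mu_*/4$, \eqref{1.3} follows.
\end{proof}

\section{Further Consequences and Examples}\label{s7}

In the next statement, $\Tr\Box_q^{-p}$ is understood to be infinite unless
$\Box_q$ has a compact inverse.

\begin{theorem}\label{T7.1}
Let $\Omega$ be admissible and $p>n$. With constants that depend only on $n$ and $p$,
\begin{equation}\label{7.1}
\Tr\Box_q^{-p}\asymp\int_\Omega\delta_q^{2(p-q)}\prod_{j>q}\delta_j^{-2}\,dV,
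\end{equation}
provided $r_q(\Omega)<\infty$. Otherwise the trace is infinite.
\end{theorem}

\begin{proof}
The last claim follows from \eqref{1.2}. For the first, insert \eqref{1.5} into
$\Tr\Box_q^{-p}=p\int_0^\infty\calN_q(\lambda)\lambda^{-p-1}d\lambda$ and integrate in
$\lambda$ first. Since $p>n$,
\[
\int_{\delta_q^{-2}}^\infty\prod_j(\lambda+\delta_j^{-2})\frac{d\lambda}{\lambda^{p+1}}
\asymp\delta_q^{2p}\prod_j(\delta_q^{-2}+\delta_j^{-2}),
\]
which is comparable to the integrand in \eqref{7.1}.
\end{proof}

\begin{example}\label{E7.2}
Let $\Omega=G+i\bbR^n$ be the tube over a convex domain $G\subset\bbR^n$, and let $R_q$
be the supremum of the radii of the real $q$-dimensional balls in $G$. Complexifying
such a ball gives $r_q(\Omega)\ge R_q$. On the other hand,
$\abs{\re v}^2+\abs{\re(iv)}^2=\abs v^2$. So on a complex $q$-dimensional subspace, the
map $v\mapsto\re v$ has at least $q$ singular values that are at least $2^{-1/2}$. This
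gives $r_q(\Omega)\le\sqrt2R_q$. Thus the range of $\db$ in $L^2_{0,q}(\Omega)$ is closed
if and only if $R_q<\infty$. For $q=1$, this says that $G$ is bounded.
\end{example}

\begin{example}\label{E7.3}
Let $\Omega=\{\abs{z_1}^{2m}+\abs{z_2}^2<1\}\subset\bbC^2$, with $m$ a positive integer.
With constants that depend on $m$,
\[
\delta_1^2(\abs{z_1}+\delta_1)^{2m-2}\asymp\delta_2 .
\]
One inequality comes from averaging the defining function over the boundary of a
disc, and the other from Taylor's formula in the complex tangential direction.
Integrating first in $\delta_2$, we find that as $\lambda\to\infty$,
\[
\calN_1(\lambda)\asymp\lambda^2\int_{\abs{z_1}<1}
\frac{dV(z_1)}{(\abs{z_1}+\lambda^{-1/2})^{2m-2}} .
\]
This has order $\lambda^2$ for $m=1$, $\lambda^2\log\lambda$ for $m=2$, and $\lambda^m$
for $m\ge3$.
\end{example}

\begin{example}\label{E7.4}
The domains $D$ in the definition of a support cannot be arbitrary. Let
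$\Omega=\bbC\setminus(\bbZ+i\bbZ)$, so that $r_1(\Omega)<\infty$. In one variable,
$\Box_1$ is the Dirichlet realization of $-\frac14\Delta$. A discrete set has capacity
zero, so this operator is the same as on $\bbC$. Its spectrum is $[0,\infty)$ and it
has no kernel, so the range of $\db$ is not closed.
\end{example}

\end{document}
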